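# THE SPACE OF A-GRADED ALGEBRAS WITH FOUR GENERATORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The toric Hilbert scheme of a set $\mathcal A$ of positive integers parametrizes Arnold's $\mathcal A$-graded algebras. For three integers it is a smooth toric surface. We show that for four integers its local topology is already universal: every finite simplicial complex is, up to homotopy and iterated suspension, the link of a Stanley–Reisner singularity of the reduced scheme. These schemes also have nilpotents of arbitrarily high order, and they have points whose distance from the coherent component is finite but arbitrarily large. The proofs rest on a copy of a large part of the poset $\mathbf Z^4$ inside a lattice of rank three.

## 1. Introduction

How complicated can the deformations of a graded algebra be if no graded piece has dimension greater than one? Let $k$ be an algebraically closed field, let $\mathcal A=\{a_1,\dots,a_n\}\subset\mathbf N^d\setminus\{0\}$ span $\mathbf R^d$, and grade $k[\mathbf x]=k[x_1,\dots,x_n]$ by $\deg x_i=a_i$. A homogeneous ideal $I$ is *$\mathcal A$-graded* if $k[\mathbf x]/I$ has dimension one in every degree of the semigroup $\mathbf N\mathcal A$. Arnold [1] began the classification of these ideals for $d=1$. Sturmfels [16] gave the general definition and constructed a parameter space. This is now called the *toric Hilbert scheme* $H_{\mathcal A}$. It is projective, and it represents the functor of families whose graded quotients are invertible modules in these degrees [6], [11]. The toric ideal $I_{\mathcal A}$ and its initial ideals lie on one irreducible component, the *coherent component*.

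**Theorem 1.1.** (Gasharov–Peeva [5], Peeva–Stillman [11]; see also [7], [9].) *If $n-d\le2$, then $H_{\mathcal A}$ is smooth and irreducible.*

The first case outside this theorem is $d=1$, $n=4$. Sturmfels found a second component for $\mathcal A=\{1,3,4,7\}$. Later work described the torus-invariant curves [8] and the individual components [3], [15] of $H_{\mathcal A}$, and Santos [13] found disconnected examples with $d=6$. None of this tells us how far from Theorem 1.1 the case of four generators really is.

Our main result, Theorem 5.1, says that there is no restriction on its stable local topology. Given a finite simplicial complex $\Delta$, we find four integers such that $(H_{\mathcal A})_{\rm red}$ is locally the product of a smooth variety and a Stanley–Reisner scheme, whose complex is homotopy equivalent to an iterated suspension of $\Delta$. This is a topological form of Vakil's "Murphy's law" [17]. By Theorem 1.1, neither the number of generators nor the codimension can be lowered.

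Our second result is global. Reeves [12] bounded the number of components needed to join any point of a classical Hilbert scheme to the lexicographic component, in terms of the dimension of the subschemes. Theorem 6.1 shows that there is no analogous bound for monomial curves in four-space. Its proof also shows that the classification for four generators contains the solid partitions, where three generators needed only continued fractions. We do not decide whether $H_{\mathcal A}$ is always connected for $n-d=3$.

Section 2 gives local equations and answers a question from [16] about standard monomials. In Section 3 we construct the four integers, and in Section 4 a graph which encodes $\Delta$. Sections 5 and 6 contain the two main theorems. Section 7 lists open problems.

## 2. Fibers and local equations

From now on $d=1$ and $n=4$. Let $L=\{p\in\mathbf Z^4:\sum a_ip_i=0\}$. A *fiber* is a non-empty set
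$$P(u)=\{p\in L:\ p\le u\},\qquad u\in\mathbf Z^4 .$$
Its points correspond to the monomials $\mathbf x^{u-p}$ of one degree. We write $[q_1,\dots,q_m]$ for the smallest fiber containing $q_1,\dots,q_m$. In $[0,g]=P(g^+)$, the points $0$ and $g$ correspond to $\mathbf x^{g^+}$ and $\mathbf x^{g^-}$.

Given an $\mathcal A$-graded ideal and a fiber, let $m(p)$ be the residue class of the monomial of $p$. A linear relation among the $m(p)$ persists in all larger fibers and in their translates. For a monomial $\mathcal A$-graded ideal, each fiber has exactly one *standard point* $q$ with $m(q)\ne0$. This point is also standard in every smaller fiber containing it.

Let $\omega:L\to\mathbf R$ be linear and injective. The *top* of a fiber is the point where $\omega$ is largest. The tops are the standard points of an initial ideal $M$ of $I_{\mathcal A}$. Put
$$W=\{g\in L:\ g\text{ is the top of }[0,g]\}.$$
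A pair $(g,g')$ is *composable* if $g\in W$ and $g+g'$ is the top of $[0,g,g+g']$. Then $g'$ and $g+g'$ lie in $W$ too. The next lemma is a form of the local equations of Peeva and Stillman [10].

**Lemma 2.1.** *The point $M$ has an open neighborhood $\operatorname{Spec}C$ in $H_{\mathcal A}$, where*
$$C=k[t_g:g\in W]\,\big/\,\langle\, t_0-1,\ \ t_gt_{g'}-t_{g+g'}:(g,g')\text{ composable}\,\rangle .$$

*Proof.* Consider the families, over a $k$-algebra $R$, for which the standard monomials of $M$ form a basis of the quotient. By Gröbner reduction it suffices to require this in the degrees of the minimal generators of $M$, so the condition is open. Such a family defines elements $t_g\in R$ by $m(0)=t_g\,m(g)$ in $[0,g]$. Computing $m(0)$ in two ways in $[0,g,g+g']$ gives the stated relations.

Conversely, let the $t_g\in R$ satisfy these relations. Take the $R$-span of all binomials $\mathbf x^{u-p}-t_{q-p}\mathbf x^{u-q}$, where $p\in P(u)$ and $q$ is the top of $P(u)$. If $q'$ is the top of a larger fiber, then $t_{q'-p}=t_{q-p}t_{q'-q}$. Hence the span is an ideal. The two constructions are inverse to each other. ∎

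A top is always a vertex of the convex hull of its fiber. Sturmfels [16, §3] showed that a standard point need not be a vertex when $n=5$, and he left the case $n=4$ open.

**Proposition 2.2.** *For $\mathcal A=\{14,16,19,59\}$ there is a monomial $\mathcal A$-graded ideal with a standard point that is not a vertex of its fiber.*

*Proof.* Let $I$ be generated by $x_1^5,x_2^5,x_3^4$ and all monomials in $x_1,x_2,x_3$ with degree in $59+\mathbf N\mathcal A$. Over the denominator $(1-t^{14})(1-t^{16})(1-t^{19})$, the Hilbert series of $k[t^{14},t^{16},t^{19}]$ and of $k[x_1,x_2,x_3]/\langle x_1^5,x_2^5,x_3^4\rangle$ have the numerators
$$1-t^{70}-t^{76}-t^{80}+t^{108}+t^{118}\qquad\text{and}\qquad(1-t^{70})(1-t^{76})(1-t^{80}).$$
Their difference involves only the exponents $108,118,146,150,156,226$. These lie in $59+\mathbf N\mathcal A$, since $108=59+14+16+19$ and $118=2\cdot59$.

So the standard monomials in $x_1,x_2,x_3$ represent each element of $\mathbf N\mathcal A\setminus(59+\mathbf N\mathcal A)$ exactly once, and $I$ is $\mathcal A$-graded. The monomial $x_1^3x_2^3x_3^2$ has degree $128$, and it is standard because $69\notin\mathbf N\mathcal A$. Its exponent vector is the barycenter of those of $x_1^8x_2$, $x_2^8$ and $x_1x_3^6$. ∎

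## 3. A four-dimensional grid in a lattice of rank three

We shall arrange that many fibers consist of two long needles in adjacent lattice planes. Tetrahedra of this shape are familiar from the work of White [18] and Scarf [14]. We let each needle open slightly, so that it carries its own basis of the plane lattice.

Fix an integer $K\ge4$ and put $N=10K$. Let $\xi,\eta,\zeta$ be the coordinates on $\mathbf Z^3$. The level sets of $\zeta$ are called *layers*. Set
$$h_1=(N,1,0),\quad h_2=(N+1,1,0),\quad h_3=(1,N,0),\quad h_4=(1,N+1,0),$$
$$E^+=\{h_1,h_2,h_1+h_2\},\qquad E^-=\{h_3,h_4,h_3+h_4\},\qquad E=E^+\cup E^- .$$
Both $h_1,h_2$ and $h_3,h_4$ are bases of the layer $\zeta=0$. For $c\in\mathbf Z^4$ let $s(c)=\sum c_i$ and $\|c\|=\max|c_i|$, and put
$$p(c)=(0,0,1)+\sum c_ih_i=\bigl(N(c_1+c_2)+c_2+c_3+c_4,\ \ N(c_3+c_4)+c_1+c_2+c_4,\ \ 1\bigr).$$

The vectors $\pm p(c)$ with $\|c\|\le K+2$ are called *central*. They are distinct. Indeed, suppose that $\sum c_ih_i=0$ and $\|c\|\le2K+4$. Since $3(2K+4)<N$, we get $c_1+c_2=c_3+c_4=0$, and then $c_2=c_4=0$.

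**Lemma 3.1.** *There are four distinct positive integers $\mathcal A$ and an isomorphism $\beta=(\beta_1,\dots,\beta_4):\mathbf Z^3\to L$ with the following properties, for all $p=p(c)$ with $\|c\|\le K+2$.*

*(a) The sign vectors of $\beta$ are*
$$\begin{array}{lll}h_1:(+,-,+,-),&h_2:(-,+,+,-),&h_1+h_2:(+,+,+,-),\\ h_3:(+,-,+,-),&h_4:(+,-,-,+),&h_3+h_4:(+,-,+,+).\end{array}$$

*(b) The vectors $p$ and $p\pm h$, for $h\in E$, have the signs $(+,+,-,-)$.*

*(c) The fiber $P(u)$ with $u=\bigl(\beta_1(p+h_1),\beta_2(p+h_2),\beta_3(h_3),\beta_4(h_4)\bigr)$ lies in the layers $\zeta=0,1$.*

*(d) For $h\in E$, the fiber $[0,h]$ lies in the layer $\zeta=0$.*

*(e) For $0\le j<N$, every point of $F_j=[0,(j,1,0),(j+1,1,0)]$ other than $(j+1,1,0)$ satisfies $\zeta=0$ and $\xi+\eta\le j+1$.*

Here and below we identify $\mathbf Z^3$ with $L$.

*Proof.* We first find real linear forms. Put
$$\theta=\xi-\eta,\qquad\psi=(2N+1)\eta-2\xi,\qquad\psi'=(2N+1)\xi-2\eta .$$
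Then $\psi'-\psi=(2N+3)\theta$ and $\psi+\psi'=(2N-1)(\xi+\eta)$. Also $\psi(h_1)=\psi'(h_3)=1$ and $\psi(h_2)=\psi'(h_4)=-1$. For $\mu\gg\lambda\gg N$ define
$$\beta_1=\theta+\lambda\psi+\mu\zeta,\quad\beta_2=\theta-\lambda\psi+\mu\zeta,\quad\beta_3=-\theta+\lambda\psi'-\mu\zeta,\quad\beta_4=-\theta-\lambda\psi'-\mu\zeta .$$
These forms have rank three and sum zero. Property (a) holds for large $\lambda$, and (b) and (d) then hold for large $\mu$.

For (c), rescale $\xi$ and $\eta$ by $\mu$ and let $\mu\to\infty$. The real simplex $\{\beta\le u\}$ converges to
$$\lambda|\psi|\le1-(\theta+\zeta),\qquad\lambda|\psi'|\le\theta+\zeta .$$
On this set $0\le\theta+\zeta\le1$ and $|\theta|\le1/\lambda$. Hence $-1<\zeta<2$.

For (e), the fiber $F_j$ lies in $\zeta=0$ when $\mu$ is large. When $\lambda$ is large, each of its points $(j+1,1,0)+v$ satisfies $\psi(v)\le2$ and $\psi'(v)\le0$. Thus $(\xi+\eta)(v)\le0$. If equality holds, then $\psi(v)=-\psi'(v)$ is a multiple of $2N+3$ between $0$ and $2$, so $v=0$.

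The properties (a)–(e) survive positive rescaling of each $\beta_i$. They also survive small perturbations, since a small perturbation adds no lattice points to a compact simplex. So each $\beta_i$ may be moved within an open cone $\Omega_i$.

Choose $\beta_1\in\Omega_1$ integral and primitive. Choose $\beta_2\in\Omega_2$ integral and primitive modulo $\beta_1$. This is possible because the primitive vectors of $\mathbf Z^2$ meet every large dilate of a non-empty open set. Choose any integral $\beta_3\in\Omega_3$, and let $b\ne0$ be its class in $(\mathbf Z^3)^*/\langle\beta_1,\beta_2\rangle\cong\mathbf Z$. Finally choose an integral $\beta_4\in\Omega_4$ whose class is $1$ modulo $b$.

These four forms generate $(\mathbf Z^3)^*$. Therefore $\beta(\mathbf Z^3)$ is the full kernel of a vector $(a_1,\dots,a_4)$ of positive integers. The $a_i$ are distinct if the lengths of the $\beta_i$ are chosen to increase fast enough. ∎

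A *bridge* is a pair of points of $L$ whose difference is central. Its two ends lie in adjacent layers. The *steps* at its upper end are the elements of $E^+$, and the steps at its lower end are those of $E^-$. A fiber $P$ containing a bridge is *tight* for that bridge if $q+h\notin P$ for both ends $q$ and all steps $h$ at $q$. A smaller fiber containing the bridge is then tight as well. A point $r\in P$ is *movable* in $P$ if $r+h\in P$ for some $h\in E$.

**Lemma 3.2.** *Let $\{q,q'\}$ be a bridge.*

*(a) If the steps at $q$ are $h,h',h+h'$, then $[q,q',q-h,q-h-h']$ is tight.*

*(b) A tight fiber $P$ lies in the layers of $q$ and $q'$. If $r\ne q$ is a point of $P$ in the layer of $q$, then $r+h\in[r,q]$ for some step $h$ at $q$. In particular, all points of $P$ except the two ends are movable.*

*(c) Let $P$ be tight, and let $Q\subset P$ be a fiber containing $q$ but not $q'$. There is a fiber $Q'$ with $Q\subset Q'\subset P\setminus\{q'\}$ in which every point is movable, except possibly $q$ and the points $q'-h$ with $h\in E$.*

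*Proof.* Translate the bridge to $\{0,p\}$ with $p=p(c)$. We treat one end in each part. The other end is treated by exchanging the indices $1,2$ with $3,4$.

(a) Take $q=p$ and, say, $h=h_1$. By Lemma 3.1(a),(b), the fiber is $P(u)$ with $u=(\beta_1(p),\beta_2(p-h_1),0,0)$. The points $p+h_1$ and $p+h_1+h_2$ violate the first inequality, and $p+h_2$ violates the second. Each element of $E^-$ violates the third or the fourth.

(b) Let $P=P(u)$. By Lemma 3.1(b), the points of $p+E^+$ satisfy the last two inequalities, and the points of $E^-$ satisfy the first two. So tightness forces
$$u_1<\beta_1(p+h_1),\quad u_2<\beta_2(p+h_2),\quad u_3<\beta_3(h_3),\quad u_4<\beta_4(h_4).$$
By Lemma 3.1(c), $P$ lies in two layers.

Consider a point $p+ih_1+jh_2$ of $P$. If $i>0$ and $i>j$, then $\beta_1(ih_1+jh_2)\ge\beta_1(h_1)$, which is impossible. The case $j>0$, $j>i$ is symmetric. If $i=j>0$, then $p+h_1+h_2\in P$, which is also impossible. Thus every point $r\ne p$ in the upper layer has the form $r=p-ih_1-jh_2$ with $i,j\ge0$.

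Choose $h=h_1$ if $i>j$, choose $h=h_2$ if $i<j$, and choose $h=h_1+h_2$ if $i=j$. The signs in Lemma 3.1(a) give $\beta_l(r+h)\le\max(\beta_l(r),\beta_l(p))$ for all $l$.

(c) Take $q=0$ and $q'=p$. Since $0\in Q$, the point $p$ violates one of the first two inequalities of $Q$, say the first. Put $Q'=\{r\in P:\beta_1(r)<\beta_1(p)\}$. Its non-zero points in the lower layer are movable by (b).

Let $r=p-ih_1-jh_2$ be a point of $Q'$ with $p-r\notin E$, and choose $h$ as in (b). If $i<j$, then $\beta_1(h)<0$. If $i\ge j$, then $p-r-h=i'h_1+j'h_2\ne0$ with $i'\ge j'\ge0$, and $\beta_1$ is positive on this vector. In both cases $r+h\in Q'$. ∎

For $h\in E$, part (a) places a translate of $[0,h]$ in a tight fiber, with $h$ at an end. Part (b) and Lemma 3.1(d) then give:
$$\text{every point of }[0,h]\text{ other than }h\text{ is movable in }[0,h].\tag{3.1}$$

## 4. Independence complexes in the diamond graph

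The *diamond graph* $\Gamma$ has the vertices $c\in\mathbf Z^4$ with $s(c)\in\{0,1\}$, and its edges are the pairs $\{c,c+e_i\}$. The *independence complex* $\operatorname{Ind}(G)$ of a graph $G$ consists of the sets of pairwise non-adjacent vertices.

**Proposition 4.1.** *Let $\Delta$ be a non-empty finite simplicial complex. There are a finite induced subgraph $G$ of $\Gamma$ and a finite independent set $J$ of $\Gamma$ such that*

*(a) $\operatorname{Ind}(G)$ is homotopy equivalent to an iterated suspension of $\Delta$;*

*(b) no vertex of $J$ lies in $G$ or is adjacent to $G$;*

*(c) every vertex outside $G$ which is adjacent to $G$ is adjacent to $J$.*

The following lemma is a variant of results of Csorba [4] and Barmak [2]. Barmak proved the analogue of (a) for abstract graphs of maximal degree three.

**Lemma 4.2.** *Let $v_1,a,b,v_2$ be an induced path in a graph $G'$, where $a$ and $b$ have degree two. Let $G$ be obtained by contracting this path to a vertex $v$. Then $\operatorname{Ind}(G')$ is homotopy equivalent to the suspension of $\operatorname{Ind}(G)$.*

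*Proof.* Let $X$ be the deletion and $Y$ the link of $v$ in $\operatorname{Ind}(G)$. The complex $\operatorname{Ind}(G')$ is the union of the star of $a$, the star of $b$, and the join $\overline{v_1v_2}*Y$. Let $z$ be the midpoint of the segment $\overline{v_1v_2}$. The spaces $\operatorname{star}(b)\cup(\overline{v_1z}*Y)$ and $\operatorname{star}(a)\cup(\overline{zv_2}*Y)$ cover $\operatorname{Ind}(G')$. Each is contractible, being a union of two cones along a cone. Their intersection is $X\cup(z*Y)\cong\operatorname{Ind}(G)$. ∎

*Proof of Proposition 4.1.* The barycentric subdivision of $\Delta$ is the independence complex of the incomparability graph of its non-empty faces. Replace each edge of that graph by a path of length four. By Lemma 4.2, this gives a bipartite graph $G_0$ satisfying (a). Number its vertices so that one color class comes first, and number its edges $1,\dots,m$.

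*Rows and columns.* A *row* of $\Gamma$ is the set of vertices with given $(c_3,c_4)$. Its *position* is $c_3-c_4$ and its *level* is $-2(c_3+c_4)$. A *column* is the set of vertices with given $(c_1,c_2)$. Its position is $c_1-c_2$ and its level is $2(c_1+c_2)-1$.

Rows and columns are infinite paths. The map $\pi(c)=(c_1-c_2,c_3-c_4)$ sends them isomorphically to horizontal and vertical lines of the square grid. A row meets a column exactly when their levels differ by one. At a given level, all positions of one parity occur.

*The graph $G$.* For each vertex $i$ of $G_0$ and each $l=0,\dots,100(m+1)$, choose a row or column $w_{i,l}$ of level $l$. Order the pairs $(i,l)$ lexicographically. We require that the positions of successive rows increase by at least $100$, and likewise for columns. We also require that all positions be $0$ modulo $3$, except that rows belonging to the second color class have position $1$ modulo $3$.

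Let $v_{i,l}$ be the common vertex of $w_{i,l}$ and $w_{i,l+1}$. Joining $v_{i,0},v_{i,1},\dots$ along these rows and columns gives a path $S_i$. The projections $\pi(S_i)$ are rising staircases, each lying above and to the right of its predecessor. All their straight pieces have length $0$ modulo $3$.

Suppose that edge number $e$ of $G_0$ joins $i<j$, and put $l=100e$. Add the path which runs from $v_{i,l}$ to the right along $w_{i,l}$ until it meets $w_{j,l+1}$, and then up to $v_{j,l}$. Its length is $1$ modulo $3$.

Let $G$ be the union of all these paths. Contract first the staircases and then the added paths, three edges at a time. This returns $G_0$, provided the paths meet only as prescribed. So (a) will follow from Lemma 4.2.

The graph $G$ is a union of *segments*, at most one on each $w_{i,l}$. We claim:
$$\text{two segments either share a prescribed vertex or have distance at least }20\text{ in }\Gamma.\tag{4.1}$$
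If their projections are disjoint, then the projections are at least $100$ apart. The projection of an added path meets the staircases only at its two ends. The remaining possibility is a crossing between the projections of two different added paths. Then the levels differ by at least $99$. Since the level of the row or column through a vertex changes by at most two along an edge, (4.1) follows.

A *cross* is the union of a row and a column which meet. By translations and the automorphism $c\mapsto e_1-c$, any cross can be moved to
$$X=\{c\in\Gamma:\ (c_1,c_2)=0\ \text{ or }\ (c_3,c_4)=0\}.$$
This is an induced tree in $\Gamma$. By (4.1), if $g,g'\in G$ have distance at most five, then the segments through them form a subtree of a cross. In particular, $G$ is an induced subgraph.

*The set $J$.* For each edge $\{g,x\}$ with $g\in G$ and $x\notin G$, we put one neighbor $y$ of $x$ into $J$.

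(i) If $x$ lies on the row or column of a segment through $g$, let $y$ be the next vertex beyond $x$ on that row or column.

(ii) Otherwise $g$ lies on a single segment, say on a row, and $x=g\pm e_j$ with $j\in\{3,4\}$. Let $y=x\mp e_i$ with $i\in\{1,2\}$. The choice of $i$ is free, with one exception. If $g$ is two edges away from a vertex which its segment shares with another segment, choose $i$ so that $\pi(y)-\pi(x)$ points away from that vertex. Columns are treated symmetrically.

Then (c) holds. A violation of (b), or of the independence of $J$, would involve two vertices $g,g'\in G$ at distance at most five. So we may assume that the segments through $g$ and $g'$ form a subtree of $X$. If there is only one such segment, we place the center of $X$ far from $g$ and $g'$.

The vertices of type (i) lie in the tree $X$ at distance two from the subtree. They are therefore adjacent neither to the subtree nor to each other.

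For the vertices of type (ii), view $c$ as two pairs $(c_1,c_2)$ and $(c_3,c_4)$, and call $(1,0)$ and $(0,1)$ *units*. These vertices lie in the sets
$$J_0=\{c:\ s(c)=0,\ \text{one pair is a unit and the other is not minus a unit}\},$$
$$J_1=\{c:\ s(c)=1,\ \text{one pair is minus a unit}\}.$$
Both sets are disjoint from $X$. In a neighbor of a point of $J_0$, neither pair is zero or minus a unit. In a neighbor of a point of $J_1$, neither pair is zero. Hence $J_0\cup J_1$ is independent and has no neighbor in $X$. This proves (b) and the independence of $J$. ∎

## 5. The singularities of the parameter space

For a simplicial complex $\Delta'$, let $k[\Delta']$ be its Stanley–Reisner ring. Thus $\operatorname{Spec}k[\Delta']$ is the union of the coordinate subspaces indexed by the faces of $\Delta'$. We can now state the main result.

**Theorem 5.1.** *Let $\Delta$ be a non-empty finite simplicial complex and $r$ a positive integer. There is a set $\mathcal A$ of four positive integers, independent of $k$, with the following properties.*

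*(a) Some point of $(H_{\mathcal A})_{\rm red}$ has a Zariski neighborhood isomorphic to a neighborhood of a point $(y,0)$ in $Y\times\operatorname{Spec}k[\Delta']$. Here $Y$ is smooth, and $\Delta'$ is homotopy equivalent to an iterated suspension of $\Delta$.*

*(b) Some local ring of $H_{\mathcal A}$ contains a nilpotent element $\nu$ with $\nu^r\ne0$.*

We need two lemmas. Let $\mathcal A$ be as in Section 3, and let $\omega$ be a sufficiently small injective perturbation of $\xi+\eta-\frac{N+1}2\zeta$. Then
$$\omega(p(c))\approx(N+1)\bigl(s(c)-\tfrac12\bigr)+c_2+c_4\qquad\text{and}\qquad\omega(h)>N\quad\text{for }h\in E .$$
We identify a vertex $c$ of $\Gamma$ satisfying $\|c\|\le K$ with the vector $p(c)$ if $s(c)=1$, and with $-p(c)$ if $s(c)=0$. Let $D$ be the set of these vectors. The neighbors of $f\in D$ in $\Gamma$ correspond to the four vectors $h_i-f$. Moreover,
$$0<\omega(f)<\omega(h)\qquad\text{for all }f\in D,\ h\in E.\tag{5.1}$$

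We use $M$, $W$ and $C$ from Section 2. A movable point is never a top. So the top of a tight fiber is an end of its bridge, every central vector with $\omega>0$ lies in $W$, and $E\subset W$ by (3.1). Put $\mathfrak a=\langle t_h:h\in E\rangle\subset C$. If $P$ has top $q$ and contains $v$ and $v+h$ with $h\in E$, then $t_{q-v}=t_h\,t_{q-v-h}$. Hence
$$v\text{ movable in }P\quad\Longrightarrow\quad t_{q-v}\in\mathfrak a.\tag{5.2}$$

**Lemma 5.2.** *In $C$ we have $t_{h_1+h_2}=t_{h_1}t_{h_2}$ and $t_{h_3+h_4}=t_{h_3}t_{h_4}$. If $h\in E$, the vectors $f$ and $f+h$ are central, and $\omega(f+h)>0$, then*
$$t_{f+h}=t_f\,t_h\quad\text{if }\omega(f)>0,\qquad\qquad t_h=t_{-f}\,t_{f+h}\quad\text{if }\omega(f)<0 .$$
*In particular, $t_ft_{f'}=t_{h_i}$ whenever $f,f'\in D$ and $f+f'=h_i$.*

*Proof.* For the first two equations, apply Lemma 3.2(a) to a bridge with $\omega(q)>\omega(q')$.

For the others, note that $h$ is a step either at the end $f+h$ of the bridge $\{0,f+h\}$, or at the end $h$ of the bridge $\{h,f+h\}$. Accordingly, $[0,f,f+h]$ or $[0,h,f+h]$ is tight. Its top is then the one of the three listed points with the largest value of $\omega$. Arrange these points by increasing $\omega$. The two successive differences form a composable pair, and this gives the equation. ∎

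**Lemma 5.3.** *Let $f\in D$.*

*(a) The vector $f$ is not the sum of a composable pair of non-zero vectors.*

*(b) Suppose $g\ne0$ and $(f,g)$ or $(g,f)$ is composable. Then $t_{f+g}\in\mathfrak a$. Moreover, $t_g\in\mathfrak a$ or $g=h_i-f$ for some $i$.*

*Proof.* Let $P$ be any fiber which contains $0$ and has top $f$. Then $f$ is not movable, and $0$ is not movable by (5.1). So $P$ is tight. By Lemma 3.2(b), every other point $v$ of $P$ can be moved repeatedly until it reaches $0$ or $f$. With (5.1) this gives $\omega(v)<0$. This proves (a), since non-zero elements of $W$ have $\omega>0$.

For (b), it suffices to prove that $t_{f+g}\in\mathfrak a$, and that $t_g\in\mathfrak a$ or $f+g\in E$. Indeed, if $f+g=h_i+h_{i+1}$ with $i\in\{1,3\}$, then $t_g=t_{h_i-f}\,t_{h_{i+1}}\in\mathfrak a$ by Lemma 5.2.

Suppose that $(g,f)$ is composable. The first paragraph applies to $P=[-g,0,f]$. The point $-g$ is movable in $P$, so $t_{f+g}\in\mathfrak a$. The fiber $Q=[-g,0]$ has top $0$, and hence it omits $f$. Enlarge it to $Q'$ as in Lemma 3.2(c). The top of $Q'$ is still $0$. Either $-g$ is movable in $Q'$, and then $t_g\in\mathfrak a$ by (5.2), or $-g=f-h$ with $h\in E$.

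Suppose that $(f,g)$ is composable. Let $P=[0,f,f+g]$, with top $q=f+g$. If $f$ is movable in $P$, then $t_g$ and $t_{f+g}=t_ft_g$ lie in $\mathfrak a$. Assume that it is not. Since $q\notin\{0,f\}$, the fiber $P$ is not tight for $\{0,f\}$. So it contains some $h\in E$, and $t_{f+g}\in\mathfrak a$ by (5.2).

Now $\{f,h\}$ is a bridge with $\omega(h-f)>0$. Therefore $t_g=t_{h-f}\,t_{q-h}$. If $h$ is movable in $P$, then $t_g\in\mathfrak a$. Otherwise $P$ is tight for $\{f,h\}$, and $f+g=q=h$. ∎

*Proof of Theorem 5.1.* Take $G$ and $J$ from Proposition 4.1. Add to $J$ a vertex $f_0$ at distance at least three from $G\cup J$. Choose $K\ge\max(r,4)$ so large that the set $T\subset D$ of vertices with $\|c\|<K$ contains all vertices within distance two of $G\cup J$. Let $\mathcal A$ be given by Lemma 3.1.

*The ring $C/\mathfrak a$.* Let $f\in T$. By Lemma 5.3(a), there is a homomorphism $C\to k[\epsilon]/\langle\epsilon^2\rangle$ which sends $t_f$ to $\epsilon$ and all other $t_g$ with $g\ne0$ to zero. Hence $t_f\notin\mathfrak a$.

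We obtain a presentation of $C/\mathfrak a$ from Lemma 2.1 by substituting $1$ for $t_0$, and $0$ for every $t_g$ that lies in $\mathfrak a$. By Lemmas 5.2 and 5.3, it has the following property:
$$\text{for }f\in T,\text{ the only relations involving }t_f\text{ are the four monomials }t_f\,t_{h_i-f}.\tag{5.3}$$
No relation has a constant term, and $J$ is independent. So there is a point $I\in\operatorname{Spec}C/\mathfrak a$ with $t_f=1$ for $f\in J$, and $t_g=0$ for all other $g\ne0$. Let $(\mathcal O,\mathfrak m)$ be the local ring of $H_{\mathcal A}$ at $I$.

*The ideal $\mathfrak a$ vanishes near $I$.* Given $i$, choose $j\ne i$ and put $f=h_j-f_0$ and $f'=h_i-f$. Then $t_f=t_{h_j}/t_{f_0}\in\mathfrak a\mathcal O$. The vertex $f'$ has distance two from $f_0$, so $f'\notin J$ and $t_{f'}\in\mathfrak m$. Thus $t_{h_i}=t_ft_{f'}\in\mathfrak{am}$. The four elements $t_{h_i}$ generate $\mathfrak a$ by Lemma 5.2. Nakayama's lemma gives $\mathfrak a\mathcal O=0$.

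*Proof of (a).* We have shown that $H_{\mathcal A}$ coincides near $I$ with the spectrum of $(C/\mathfrak a)[t_f^{-1}:f\in J]$. In this ring the variables of all neighbors of $J$ vanish. By Proposition 4.1(b), the relations which force this do not involve the variables of $G$. By Proposition 4.1(c), they make redundant the relations (5.3) for the edges leaving $G$. Therefore
$$(C/\mathfrak a)[t_f^{-1}:f\in J]\ \cong\ B\otimes_k k[t_g:g\in G]/\langle t_gt_{g'}:\{g,g'\}\text{ an edge of }G\rangle\ =\ B\otimes_k k[\operatorname{Ind}(G)]$$
for a finitely generated $k$-algebra $B$. The point $I$ lies on $\operatorname{Spec}B\times\{0\}$. Each of its neighborhoods contains a point $(y,0)$ with $y$ in the smooth locus $Y$ of $(\operatorname{Spec}B)_{\rm red}$. This proves (a), with $\Delta'=\operatorname{Ind}(G)$.

*Proof of (b).* By Lemma 3.1(e), the top of $F_j$ is $(j+1,1,0)$. Hence $(j,1,0)\in W$ for $1\le j\le N$, and $t_{(j+1,1,0)}=t_{(j,1,0)}\,t_{(1,0,0)}$ for $1\le j<N$. Put $\nu=t_{(2,1,0)}$. Then $\nu^{N}$ is a multiple of $t_{(N,1,0)}=t_{h_1}$, so $\nu$ is nilpotent in $\mathcal O$.

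Let $R$ be the local $k$-algebra with basis $\tau^\alpha$ for real $0\le\alpha<N$, where $\tau^\alpha\tau^{\alpha'}=\tau^{\alpha+\alpha'}$ and $\tau^\alpha=0$ for $\alpha\ge N$. The rule $t_g\mapsto\tau^{\omega(g)}$ defines a homomorphism $C/\mathfrak a\to R$. By (5.3), it remains a homomorphism if we change its values to $1$ on $J$ and to $0$ on $T\setminus J$. The new homomorphism factors through $\mathcal O$. It does not kill $\nu^K$, because $\omega(2,1,0)<4$ and $4K<N$. ∎

**Corollary 5.4.** *Every finitely generated abelian group is a direct summand of a local homology group of $H_{\mathcal A}(\mathbf C)$, for some set $\mathcal A$ of four positive integers.*

*Proof.* Choose $\Delta$ with the given group in its reduced homology. The complex points of $\operatorname{Spec}\mathbf C[\Delta']$ form a cone over the subset $\sum|t_g|=1$. Taking absolute values of the coordinates retracts this subset onto $\Delta'$. The smooth factor only shifts degrees. ∎

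## 6. The distance to the coherent component

A *chain* in $H_{\mathcal A}$ is a sequence of irreducible components in which each member meets the next.

**Theorem 6.1.** *For every $r\ge1$ there are four positive integers $\mathcal A$ and a monomial $\mathcal A$-graded ideal which lies in the connected component of $I_{\mathcal A}$, but is not joined to $I_{\mathcal A}$ by any chain of at most $r$ components.*

We keep $\mathcal A$, $\omega$ and $M$ as above. Call a monomial $\mathcal A$-graded ideal $M'$ *adapted* if it contains $\mathbf x^{h^+}$ for all $h\in E$. For such an ideal, no movable point is standard. We say that a central vector $f$ *wins* if $\mathbf x^{f^+}\in M'$. Since $[0,f]$ is tight, exactly one of $\pm f$ wins. The ideal $M$ is adapted, and there $p(c)$ wins exactly when $c$ lies in
$$\Phi_0=\{c\in\mathbf Z^4:s(c)\ge1\}.$$

A *filter* is a subset of $\mathbf Z^4$ closed under adding the unit vectors. The curves in the next proposition are flips in the sense of Maclagan and Thomas [8].

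**Proposition 6.2.** *Let $\Phi$ be a filter which agrees with $\Phi_0$ outside the cube $\|c\|\le K$. There is an adapted ideal $M_\Phi$, joined to $M$ by a sequence of rational curves in $H_{\mathcal A}$, for which a central vector $p(c)$ wins exactly when $c\in\Phi$.*

*Proof.* We can pass from $\Phi_0$ to $\Phi$ through filters, adding or removing one point of the cube at a time. So it suffices to prove the following statement. Suppose $M'$ is adapted, $f=\pm p(c)$ wins with $\|c\|\le K$, and $h-f$ wins for all $h\in E$. Then $M'$ is joined by a rational curve to an adapted ideal in which $-f$ wins and all other winners are unchanged.

Call a fiber $P$ with standard point $q$ *critical* if $q-f\in P$. Such a fiber is tight for $\{q-f,q\}$. Indeed, $q$ is not movable, and $q+(h-f)\notin P$ because $h-f$ wins. We also have:
$$q-f\text{ is standard in every fiber }Q\subset P\text{ which contains }q-f\text{ but not }q.\tag{6.1}$$
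To see this, enlarge $Q$ as in Lemma 3.2(c). The points $q-h$ are not standard there, again because $h-f$ wins. So only $q-f$ remains.

Call a point of a fiber *live* if it is the standard point $q$, or if the fiber is critical and the point is $q-f$. For $(\alpha:\gamma)\in\mathbf P^1$, let $I_{(\alpha:\gamma)}$ be spanned by the monomials of all points which are not live, together with the binomials $\alpha\,\mathbf x^{u-q+f}-\gamma\,\mathbf x^{u-q}$ of the critical fibers.

We check that this is an ideal. Let $P\subset P'$ be fibers with standard points $q$ and $q'$. A point of $P$ which is live in $P'$ is live in $P$, by (6.1). So the monomials cause no difficulty. Let $P$ be critical. If $q'=q$, its binomial is carried to the binomial of $P'$. If $q'\ne q$, then neither $q$ nor $q-f$ is live in $P'$. The only case to exclude is $q=q'-f$, and in that case the tight fiber $P'$ would meet three layers.

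We thus have a morphism $\mathbf P^1\to H_{\mathcal A}$ with $I_{(1:0)}=M'$. The monomial ideal $I_{(0:1)}$ is adapted, because no fiber $[0,h]$ is critical by Lemma 3.1(d). In it, $-f$ wins. If $f'$ is central and $[0,f']$ is critical, then both $q$ and $q-f$ must be ends of $\{0,f'\}$, so $f'=\pm f$. Hence no other winner changes. ∎

**Example 6.3.** A *solid partition* is a finite order ideal $\Pi\subset\mathbf N^4$. Fix $m$ and put $b=-(m,m,m,m)$. If $\Pi$ has at most $m$ elements, then $\bigl(\Phi_0\cup(b+\mathbf N^4)\bigr)\setminus(b+\Pi)$ is a filter. For $K\ge3m$, these filters give distinct monomial $\mathcal A$-graded ideals, and a box can be added by a single flip.

*Proof of Theorem 6.1.* Take $K=7r$ and
$$\Phi=\Phi_0\cup\{c:\ c_i\ge-2r\text{ for all }i\}.$$
The ideal $M_\Phi$ is connected to $M$, and hence to $I_{\mathcal A}$.

For $0\le j\le r$, let $\Phi_j^+$ be the set of $c$ with $\|c\|\le K-j$ such that every $c'$ with $\|c'-c\|\le j$ lies in $\Phi$. Define $\Phi_j^-$ in the same way from the complement of $\Phi$. Two facts follow from the definitions.

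(i) If $c$ is zero or a unit vector, then $c+(4r+1)e_i\in\Phi_j^+$ and $c-(4r+1)e_i\in\Phi_j^-$ for all $i$.

(ii) The point $b=-(r,r,r,r)$ lies in $\Phi_j^+$, and the points $b^\pm=b\pm(2r+1)(e_1-e_2)$ lie in $\Phi_j^-$.

Let $Z_j\subset H_{\mathcal A}$ be the closed set of ideals which contain the monomials
$$\mathbf x^{h^+}\ \ (h\in E),\qquad\mathbf x^{p(c)^+}\ \ (c\in\Phi_j^+),\qquad\mathbf x^{p(c)^-}\ \ (c\in\Phi_j^-).$$
Then $M_\Phi\in Z_0$, and $I_{\mathcal A}$ lies in no $Z_j$. It suffices to show, for $j<r$, that an irreducible component $V$ which meets $Z_j$ is contained in $Z_{j+1}$.

Give $V$ its reduced structure. Let $(\mathcal O,\mathfrak m)$ be its local ring at a point of $Z_j$, and let $F$ be its function field. By (3.1) and Nakayama's lemma, the universal family over $\mathcal O$ satisfies $\mathbf x^{h^+}=t_h\mathbf x^{h^-}$ with $t_h\in\mathfrak m$, for all $h\in E$.

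We now work over $F$. In a tight fiber every $m(v)$ is a multiple of the class of an end, so the classes of the two ends are not both zero. The fiber $[0,p(c)]$ therefore defines
$$\rho(c)=m(0)/m(p(c))\ \in\ F\cup\{\infty\}\qquad(\|c\|\le K).$$
We have $\rho(c)\in\mathfrak m$ for $c\in\Phi_j^+$, and $1/\rho(c)\in\mathfrak m$ for $c\in\Phi_j^-$.

Write $p=p(c)$. For $i=1,2$, the fiber $[0,p,p+h_i]$ is tight for $\{0,p+h_i\}$, and in it $m(p)=t_{h_i}m(p+h_i)$. For $i=3,4$, the fiber $[0,h_i,p+h_i]$ is tight for $\{h_i,p+h_i\}$, and in it $m(0)=t_{h_i}m(h_i)$. In both cases we obtain
$$\rho(c+e_i)=t_{h_i}\,\rho(c),\quad\text{unless the right side is }0\cdot\infty.\tag{6.2}$$

Suppose that some $t_{h_i}$ is non-zero. By (i) and (6.2), $\rho(c)$ is neither $0$ nor $\infty$ when $c$ is zero or a unit vector. So all four elements $t_{h_l}=\rho(e_l)/\rho(0)$ are non-zero, and $\rho(c)=\rho(0)\prod_l t_{h_l}^{c_l}$ on the whole cube. Then (ii) gives
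$$1=\frac{\rho(b)^2}{\rho(b^+)\,\rho(b^-)}\in\mathfrak m,$$
a contradiction. Hence $t_{h_1}=\dots=t_{h_4}=0$.

Next apply Lemma 3.2(a) to the end $p(b)$ of $\{0,p(b)\}$ and to the end $0$ of $\{0,p(b^+)\}$. These ends have non-zero classes. It follows that $t_{h_1+h_2}=t_{h_1}t_{h_2}=0$ and $t_{h_3+h_4}=t_{h_3}t_{h_4}=0$.

If $c\in\Phi_{j+1}^+$, then $\rho(c-e_1)\ne\infty$, so $\rho(c)=0$ by (6.2). If $c\in\Phi_{j+1}^-$, then $\rho(c+e_1)\ne0$, so $\rho(c)=\infty$. Thus the generic point of $V$ lies in $Z_{j+1}$. ∎

## 7. Open problems

Theorem 6.1 shows that connectedness for four generators cannot be proved with a bounded number of deformations. The question itself remains open.

**Problem 7.1.** *Is $H_{\mathcal A}$ connected whenever $n-d=3$, or at least whenever $d=1$ and $n=4$?*

The singularities in Theorem 5.1(a) are defined by quadratic monomials, and we control their links only up to homotopy and suspension. This is weaker than realizing every binomial singularity.

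**Problem 7.2.** *Which singularities occur, up to smooth factors, on toric Hilbert schemes with $n-d=3$? Which occur on a single irreducible component?*

Theorem 5.1 is local, and it says nothing about the global topology.

**Problem 7.3.** *Is every connected component of $H_{\mathcal A}(\mathbf C)$ simply connected when $d=1$ and $n=4$?*
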